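\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cl}{\mathscr{C}_\infty}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title{Short proofs of rigidity for harmonic functions on the percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bou-Rabee, Cooperman, and Dario that Lipschitz harmonic functions on the supercritical percolation cluster are constant. We enclose a large box in a perforated wall and sum by parts twice. Their other two rigidity theorems also follow from finite changes to the cluster. No quantitative homogenization or Green's function estimate is needed.
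\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
At large scales, harmonic functions on the supercritical percolation cluster resemble those on $\Z^d$. For instance, Benjamini, Duminil-Copin, Kozma, and Yadin \cite{BDKY} proved that the ones of at most linear growth form a space of dimension $d+1$. The resemblance ends at the scale of a single edge. Answering a question of these authors, Bou-Rabee, Cooperman, and Dario \cite{BCD} showed that no nonconstant harmonic function on the cluster is Lipschitz. They also proved two rigidity theorems motivated by the Abelian sandpile.

The proofs in \cite{BCD} rely on large-scale regularity \cite{AD}, quantitative estimates for the Green's function \cite{DG}, and renormalization of the cluster. This article reproves all three theorems without these tools. From homogenization we take only the qualitative description of harmonic functions of linear growth, recalled in Theorem~\ref{thm:known}. That description predates \cite{BCD}, is used there in a stronger form, and is equally true on the full lattice, where the three theorems fail.

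\subsection{Main results}
Let $d\geq2$ and consider Bernoulli bond percolation on $\Z^d$ with parameter $\pp\in(\pp_c(d),1)$. Almost surely there is exactly one infinite cluster $\Cl$ \cite{BK}. The Laplacian of a subgraph $G$ of $\Z^d$ is
\[
\Delta_G u(x):=\sum_{y\,:\,\{x,y\}\in E(G)}(u(y)-u(x)).
\]
A function $u$ is {\it harmonic} on $G$ if $\Delta_Gu=0$, and it is {\it $L$-Lipschitz} on $G$ if $|u(y)-u(x)|\leq L$ for every edge $\{x,y\}$ of $G$. The following statements are Theorems 1.1--1.3 of \cite{BCD}. The first is the main one.

\begin{theorem}\label{thm:lipschitz}
Almost surely, every Lipschitz harmonic function on $\Cl$ is constant.
\end{theorem}

\begin{theorem}\label{thm:integer}
Almost surely, every harmonic function $u:\Cl\to\Z$ with $u(x)=O(|x|)$ is constant.
\end{theorem}

\begin{theorem}\label{thm:decay}
Let $d=2$. Almost surely, for every finitely supported $f:\Z^2\to\Z$, every solution of $-\Delta_{\Cl}u=f$ with $u(x)=o(|x|^{-1})$ has finite support.
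\end{theorem}

\subsection{Method and paper outline}
Section~\ref{sec:prelim} collects the preliminaries, including an energy identity that compares harmonic functions before and after a finite change of the cluster. Sections~\ref{sec:lipschitz}, \ref{sec:integer}, and \ref{sec:decay} prove Theorems~\ref{thm:lipschitz}, \ref{thm:integer}, and \ref{thm:decay} respectively, and do not depend on one another.

Several ideas come from \cite{BCD}. For Theorem~\ref{thm:lipschitz}, these are the use of ergodicity and finite energy, and the plan of closing most edges across a surface while keeping short detours. In \cite{BCD} the surface is flat, the detours are found by renormalization, and the effect on the flux is controlled through mixed derivatives of the Green's function. We use a closed surface and build the detours by opening edges, after which the energy identity is enough. Such a perforated wall is known in homogenization as a Neumann sieve (see, e.g., \cite{Bas}). The identity is a relative of standard perturbation formulas for the corrector, such as \cite[Proposition 2.5]{BSW}.

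For Theorem~\ref{thm:integer}, deleting one edge replaces the gadgets of \cite{BCD}. For Theorem~\ref{thm:decay}, we follow \cite{BCD} in pairing a Laplacian with a harmonic function of linear growth, in resampling distant edges, and in using planarity. Resampling a whole box lets us replace their exploration of a block-cut tree by one $K_{3,3}$ minor. This use of $K_{3,3}$ is familiar from proofs of Tutte's embedding theorem \cite{Tut}, and related arguments about level sets appear in \cite{BCG} and \cite[Section 5.1]{Bou}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
Let $Q_N:=[-N,N]^d\cap\Z^d$ and let $e_1,\dots,e_d$ be the standard basis. For an oriented edge $e=(x,y)$, put $\nabla u(e):=u(y)-u(x)$. The product $\nabla u\nabla\varphi$ does not depend on the orientation, and sums over edges count each edge once. For finitely supported $\varphi$, summation by parts reads
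\[
\sum_{E(G)}\nabla u\nabla\varphi=-\sum_{V(G)}\varphi\,\Delta_Gu .
\]

\subsection{Finite modifications}
A {\it finite modification} of $\Cl$ is a connected subgraph $G$ of $\Z^d$ for which $E(G)\triangle E(\Cl)$ is finite. An infinite connected graph is {\it one-ended} if, after any finite set of edges or vertices is deleted, one component contains all but finitely many vertices.

\begin{lemma}\label{lem:modification}
If $\Cl$ has some property almost surely, then almost surely every finite modification of $\Cl$ has that property and is one-ended.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the event that there is exactly one infinite cluster and that it has the property. Since $0<\pp<1$, flipping a fixed finite set of edges preserves null sets. There are countably many such sets, so almost surely every configuration obtained by changing finitely many edges lies in $\Omega_0$.

Given $G$, open its edges and close all other edges that meet $V(G)$. Each changed edge lies in $E(G)\triangle E(\Cl)$ or meets the finite set $V(G)\setminus V(\Cl)$. Thus $G$ is the infinite cluster of a configuration in $\Omega_0$. Closing finitely many more edges splits $G$ into finitely many components, and only one of them is infinite because we remain in $\Omega_0$.
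\end{proof}

\subsection{Corrected planes}
We use the following known results.

\begin{theorem}[\cite{BB,BP,BDKY}]\label{thm:known}
Almost surely, the following hold on $\Cl$.
\begin{enumerate}[label=(\roman*)]
\item For every $p\in\R^d$ there is a harmonic function $\ell_p$ with $\ell_p(x)=p\cdot x+o(|x|)$. Its gradient is a measurable, translation-covariant function of the configuration.
\item Every harmonic function which is $o(|x|)$ is constant.
\item Every harmonic function which is Lipschitz or $O(|x|)$ equals $\ell_p$ plus a constant for some $p\in\R^d$.
\end{enumerate}
\end{theorem}

Part (i) is the existence \cite[Theorem 2.2]{BB} and sublinearity \cite[Theorem 2.4]{BP} of the corrector, and (ii) is \cite[Theorem 1]{BDKY}. By (ii), the {\it corrected plane} $\ell_p$ is unique up to an additive constant, so $\nabla\ell_p$ is linear in $p$. It is nonconstant for $p\neq0$, since by ergodicity $\Cl$ contains infinitely many points of each coordinate axis. Hence the constants and the corrected planes span a space of dimension $d+1$, and (iii) follows from \cite[Theorem 5]{BDKY}. (Linear growth means the same for the graph distance and the Euclidean distance \cite{AP}.)

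By Lemma~\ref{lem:modification}, every finite modification $G$ has its own corrected planes $\ell_p^G$. For an oriented edge $e$ of $G$, define $\xi^G(e)\in\R^d$ by
\[
\nabla\ell_p^G(e)=p\cdot\xi^G(e)\qquad\text{for all }p\in\R^d.
\]

\begin{lemma}\label{lem:sigma}
There is a deterministic closed set $\Sigma\subset\R^d$ such that almost surely, for every finite modification $G$ of $\Cl$, the set of values of $\xi^G$ has closure $\Sigma$.
\end{lemma}

\begin{proof}
For each open ball with rational center and radius, the event that $\xi^{\Cl}$ takes a value in the ball is translation invariant, so it has probability zero or one. These countably many events determine the closure. Now apply Lemma~\ref{lem:modification}.
\end{proof}

From now on we work on the event of probability one where these statements hold.

\subsection{An energy identity}

\begin{lemma}\label{lem:energy}
Let $G$ be a finite modification containing every vertex of $\Cl$, and write $E:=E(\Cl)$ and $E':=E(G)$. Let $u$ equal $\ell_p$ on $\Cl$ and $p\cdot x$ elsewhere, and let $u':=\ell_p^G$. Then $v:=u'-u$ satisfies $\sum_{E'}|\nabla v|^2<\infty$ and
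\begin{equation}\label{eq:energy}
\sum_{E\cap E'}|\nabla v|^2=\sum_{E\setminus E'}\nabla u\nabla v-\sum_{E'\setminus E}\nabla u'\nabla v .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $E\neq E'$. Consider the Hilbert space of functions $\varphi$ on $V(G)$, modulo constants, with squared norm $\sum_{E'}|\nabla\varphi|^2<\infty$. Since $G$ is connected, each difference $\varphi(y)-\varphi(x)$ is a continuous functional. The Riesz representation theorem therefore gives $w$ in this space such that, for all $\varphi$ in it,
\begin{equation}\label{eq:riesz}
\sum_{E'}\nabla w\nabla\varphi=\sum_{E\setminus E'}\nabla u\nabla\varphi-\sum_{E'\setminus E}\nabla u\nabla\varphi .
\end{equation}
For finitely supported $\varphi$, this says that $\sum_{E'}\nabla(u+w)\nabla\varphi=\sum_E\nabla u\nabla\varphi=0$. So $u+w$ is harmonic on $G$.

Let $M$ be the maximum of $w$ over the endpoints of the edges in $E\triangle E'$, and take $\varphi=(w-M)_+$. The right side of \eqref{eq:riesz} vanishes and $|\nabla\varphi|^2\leq\nabla w\nabla\varphi$, so $\varphi$ is constant, and thus zero. Hence $w$ is bounded above, and likewise below. It follows that $u+w=p\cdot x+o(|x|)$, so $w-v$ is constant by the uniqueness of $\ell_p^G$. Taking $\varphi=v$ in \eqref{eq:riesz} and moving the terms indexed by $E'\setminus E$ to the right gives \eqref{eq:energy}.
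\end{proof}

\section{Lipschitz harmonic functions}\label{sec:lipschitz}
This section proves Theorem~\ref{thm:lipschitz}. We surround $Q_N$ by a wall with holes spaced $\sqrt N$ apart. Under a uniform Lipschitz bound, the holes are too few to let much current into the box, so the new corrected plane has little energy there. Yet they are so close together that it has only a small jump across the wall, and by \eqref{eq:energy} this keeps it close to the old corrected plane. The two conclusions are incompatible.

\begin{prop}\label{prop:unbounded}
For every $p\neq0$, we have $\sup_{\xi\in\Sigma}|p\cdot\xi|=\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:lipschitz} assuming Proposition~\ref{prop:unbounded}]
A Lipschitz harmonic function is $\ell_p$ plus a constant, by Theorem~\ref{thm:known}. Its Lipschitz constant is $\sup_{\xi\in\Sigma}|p\cdot\xi|$, by Lemma~\ref{lem:sigma}. Hence $p=0$.
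\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
Suppose that $L:=\sup_{\xi\in\Sigma}|p\cdot\xi|<\infty$ for some $p\neq0$. By Lemma~\ref{lem:sigma}, $\ell_p^G$ is $L$-Lipschitz on $G$ for every finite modification $G$. Let $u$ and $E$ be as in Lemma~\ref{lem:energy}. The gradient of $u$ on $E$ is stationary, bounded, and not identically zero, so the ergodic theorem gives, almost surely,
\begin{equation}\label{eq:positive}
\lim_{N\to\infty}N^{-d}\sum_{e\in E,\ e\subset Q_N}|\nabla u(e)|^2>0.
\end{equation}
Fix such a configuration. The estimates below are as $N\to\infty$.

\step{Step 1: Build the wall.}
Let $m:=\lfloor\sqrt N\rfloor$ and let $S$ be the subgraph of $\Z^d$ induced by $\{N\leq|x|_\infty\leq N+1\}$. It is connected, has $O(N^{d-1})$ edges, and meets $\Cl$ for large $N$. A {\it wall edge} is an edge $\{x,x\pm e_i\}$ with $x\in Q_N$ and $x\pm e_i\notin Q_N$. Call it a {\it hole} if $x_j\in m\Z$ for all $j\neq i$. There are $O((N/m)^{d-1})$ holes. Obtain $G$ from $\Cl\cup S$ by deleting all wall edges other than the holes.

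Any wall edge can be slid to a hole by moving each coordinate $j\neq i$ towards zero until it is a multiple of $m$. As it slides, its two endpoints trace paths in $G$. Therefore
\begin{equation}\label{eq:detour}
\text{the endpoints of every edge of $S$ are at distance at most $2dm$ in $G$.}
\end{equation}
In particular $G$ is connected, so it is a finite modification containing every vertex of $\Cl$. Let $E'$, $u'$, and $v$ be as in Lemma~\ref{lem:energy}.

\step{Step 2: The two corrected planes are close.}
Uniformly over the edges of $S$, we have $|\nabla u'|\leq2dmL=o(N)$ by \eqref{eq:detour}, and $|\nabla u|=o(N)$ because $u(x)=p\cdot x+o(|x|)$. So $|\nabla v|=o(N)$ on these edges, which include all of $E\triangle E'$. Moreover, $|\nabla u|\leq L$ on $E$ and $|\nabla u'|\leq L$ on $E'$. Thus \eqref{eq:energy} yields
\begin{equation}\label{eq:close}
\sum_{E\cap E'}|\nabla v|^2\leq L\cdot O(N^{d-1})\cdot o(N)=o(N^d).
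\end{equation}

\step{Step 3: The new corrected plane has little energy in the box.}
Since $d\geq2$, the layer $\{|x|_\infty=N\}$ has diameter $O(N)$ in $G$. After subtracting a constant, we may therefore assume that $|u'|=O(N)$ on this layer. Sum $u'\Delta_Gu'=0$ over $V(G)\cap Q_N$. The only edges of $G$ leaving $Q_N$ are the holes, so
\begin{equation}\label{eq:flat}
\sum_{e\in E',\ e\subset Q_N}|\nabla u'(e)|^2
=\sum_{\substack{\text{holes }\{x,y\}\\ x\in Q_N}}u'(x)\,(u'(y)-u'(x))
=O\bigl(N(N/m)^{d-1}\bigr)=o(N^d).
\end{equation}

\step{Step 4: Contradiction.}
Every edge of $E$ inside $Q_N$ belongs to $E'$, and $|\nabla u|^2\leq2|\nabla u'|^2+2|\nabla v|^2$. By \eqref{eq:close} and \eqref{eq:flat}, the limit in \eqref{eq:positive} is zero.
\end{proof}

\section{Integer-valued harmonic functions}\label{sec:integer}
This section proves Theorem~\ref{thm:integer}. Deleting an edge changes a corrected plane by a function of finite energy. If all increments are integers, that function has finite support, and Green's identity rules this out.

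\begin{prop}\label{prop:noninteger}
For every $p\neq0$ there is $\xi\in\Sigma$ with $p\cdot\xi\notin\Z$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:integer} assuming Proposition~\ref{prop:noninteger}]
By Theorem~\ref{thm:known}, the function is $\ell_p$ plus a constant. Its increments are integers, so $p\cdot\Sigma\subset\Z$ by Lemma~\ref{lem:sigma}. Hence $p=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noninteger}]
Suppose that $p\neq0$ and $p\cdot\Sigma\subset\Z$. Let $u:=\ell_p$, choose an edge $\{x,y\}$ of $\Cl$ with $u(x)\neq u(y)$, and let $G$ be $\Cl$ without this edge. Then $G$ is connected. Otherwise one of its two components would be finite, by one-endedness, and summing $\Delta_{\Cl}u=0$ over that component would give $u(x)=u(y)$.

Let $u':=\ell_p^G$ and $v:=u'-u$. The increments of $v$ along the edges of $G$ are integers by Lemma~\ref{lem:sigma} and are square-summable by Lemma~\ref{lem:energy}. So only finitely many are nonzero. As $G$ is one-ended, we may subtract a constant from $u'$ and assume that $v$ has finite support. With $c:=u'(y)-u'(x)$ we have $\Delta_{\Cl}v=c(\delta_x-\delta_y)$, and therefore
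\[
c\,(u(x)-u(y))=\sum u\,\Delta_{\Cl}v=\sum v\,\Delta_{\Cl}u=0 .
\]
Hence $c=0$. Then $v$ is harmonic and finitely supported, so $v=0$ and $u(y)-u(x)=c=0$, a contradiction.
\end{proof}

\section{Integer-valued Laplacian}\label{sec:decay}
This section proves Theorem~\ref{thm:decay}, so let $d=2$. If a rapidly decaying solution with infinite support existed with positive probability, then one would still exist after any change inside a suitable distant box. We empty that box and lay a single path across it. Green's identity then shows that the rapid decay cannot survive.

\subsection{Reduction to three lemmas}
There are countably many choices of $f$, so we fix one and set
\[
k:=|\supp f|,\qquad K:=k+2(k+1)^2+1.
\]
Let $A$ be the event that there is exactly one infinite cluster and that it carries a solution of $-\Delta_{\Cl}u=f$ with $u(x)=o(|x|^{-1})$ and infinite support. This event is measurable: by the maximum principle, such a $u$ is the pointwise limit of the solutions in $\Cl\cap Q_n$ with zero exterior values. We must show that $\P[A]=0$.

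An edge {\it touches} a box $\Lambda=z+Q_r$ if it has an endpoint in $\Lambda$. Let $G_\Lambda$ be the infinite cluster after all such edges are closed; it is a finite modification of $\Cl$. Let $T_\Lambda$ be the set of vertices of $G_\Lambda$ adjacent in $\Z^2$ to $\Lambda$.

\begin{lemma}\label{lem:box}
If $\P[A]>0$, then there is a box $\Lambda$ disjoint from $\supp f$ such that, with positive probability, all of the following hold.
\begin{enumerate}[label=(\alph*)]
\item The event $A$ occurs however the edges touching $\Lambda$ are set.
\item The corrected plane $\ell^{G_\Lambda}_{e_1}$ is not constant on $T_\Lambda$.
\item For every set $X$ of fewer than $K$ vertices, the infinite component of $G_\Lambda\setminus X$ meets $T_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:planar}
Assume (c). If $-\Delta_{G_\Lambda}u=f$, and $u$ tends to zero at infinity and has infinite support, then $u$ is not constant on $T_\Lambda$.
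\end{lemma}

\begin{lemma}\label{lem:green}
Let $G$ be a subgraph of $\Z^2$. If $\ell=O(|x|)$ is harmonic on $G$, and $w=o(|x|^{-1})$ has a finitely supported Laplacian, then $\sum\ell\,\Delta_Gw=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:decay} assuming Lemmas~\ref{lem:box}--\ref{lem:green}]
Suppose that $\P[A]>0$ and take a box and a configuration satisfying (a)--(c). Write $G:=G_\Lambda$, $T:=T_\Lambda$, and $\ell:=\ell^G_{e_1}$. By (a), $G$ carries a solution $u$ as in the definition of $A$. Neither $u$ nor $\ell$ is constant on $T$, by Lemma~\ref{lem:planar} and (b). Hence there are $x,y\in T$ with
\[
u(x)\neq u(y)\qquad\text{and}\qquad\ell(x)\neq\ell(y).
\]
Indeed, choose two points where $u$ differs. If $\ell$ agrees at them, choose a third point where $\ell$ has another value; $u$ distinguishes it from one of the first two.

Open a self-avoiding path from $x$ to $y$ with all interior vertices in $\Lambda$, and close the other edges touching $\Lambda$. The infinite cluster is now the union of $G$ and this path. By (a), it carries a solution $u'=o(|x|^{-1})$. Since $f=0$ on $\Lambda$, the increments of $u'$ along the path have a common value $c$. The function $w:=u'-u$ on $G$ therefore satisfies $\Delta_Gw=c(\delta_y-\delta_x)$, and Lemma~\ref{lem:green} gives $c(\ell(y)-\ell(x))=0$. Thus $c=0$ and $u'(x)=u'(y)$. Moreover, $w$ is harmonic and tends to zero, so $w=0$. Hence $u(x)=u(y)$, a contradiction.
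\end{proof}

\subsection{Choosing the box}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
The probabilities of (b) and (c) do not depend on the center of the box. We show that they tend to one as $r\to\infty$, and then choose the center.

\step{Step 1: Property (b).}
Let $\Lambda=Q_r$. Suppose that $\ell_{e_1}^{G_\Lambda}$ is constant on $T_\Lambda$, and extend it by that constant to the finitely many other vertices of $\Cl$. An edge of $\Cl$ which is not in $G_\Lambda$ can meet $G_\Lambda$ only in $T_\Lambda$, so the extension is harmonic on $\Cl$. It thus equals $\ell_{e_1}$ up to a constant, and $\ell_{e_1}$ is constant on $\Cl\cap Q_r$. The probability of this tends to zero.

\step{Step 2: Property (c).}
We use the sprinkling argument of \cite{ACCFR}. If (c) fails, then closing the at most $4K$ edges that meet $X$ leaves no vertex of $\Lambda$ in an infinite cluster. Indeed, after its last visit to $\Lambda$, an infinite open self-avoiding path from $\Lambda$ would be a path in $G_\Lambda\setminus X$ starting in $T_\Lambda$. Fix $\mathfrak q\in(\pp_c,\pp)$ and close each open edge independently with probability $1-\mathfrak q/\pp$. The result is percolation with parameter $\mathfrak q$, so
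\[
(1-\mathfrak q/\pp)^{4K}\,\P[\text{(c) fails}]\leq\P_{\mathfrak q}[Q_r\text{ meets no infinite cluster}]\longrightarrow0 .
\]

\step{Step 3: Property (a).}
Fix $r$ so that (b) and (c) both hold with probability greater than $1-\P[A]/2$, and let $n$ be the number of edges touching a box of radius $r$. Given $\varepsilon>0$, choose an event $A'$ depending on finitely many edges with $\P[A\triangle A']\leq\varepsilon$. Place $\Lambda$ so that it avoids $\supp f$ and none of those edges touches it.

Suppose that a configuration lies in $A$ but (a) fails. Then a change of the edges touching $\Lambda$ takes it out of $A$ without affecting $A'$, so either the original or the changed configuration lies in $A\triangle A'$. The configurations which can be brought into $A\triangle A'$ by setting these $n$ edges have probability at most $\min(\pp,1-\pp)^{-n}\varepsilon$. For small $\varepsilon$, it follows that (a) has probability greater than $\P[A]/2$.
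\end{proof}

\subsection{Level sets and planarity}

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Write $G:=G_\Lambda$ and $T:=T_\Lambda$. By (c), $T$ is nonempty. Suppose that $u\equiv a$ on $T$.

\step{Step 1: Each of $\{u>a\}$ and $\{u<a\}$ has at most $k+1$ components.}
Let $D$ be a component of $\{u>a\}$ in $G$. If $u$ attains its maximum over $D$, then some maximizer has a neighbor where $u$ is smaller, because $G$ is connected and $D\neq V(G)$. There $\Delta_Gu<0$, so $D$ meets $\supp f$. If the maximum is not attained, then $D$ is infinite and $\sup_Du=0$, so $a<0$. In that case $\{u>a\}$ is cofinite and has only one infinite component, by one-endedness. The same reasoning applies to $-u$.

\step{Step 2: A forbidden minor.}
The set $Y:=\{u\neq a\}$ is infinite, since $u$ tends to zero and has infinite support. If $|X|<K$, the infinite component of $G\setminus X$ is cofinite, so it meets $Y$, and it meets $T$ by (c). Thus no set of fewer than $K$ vertices separates $T$ from $Y$. By Menger's theorem \cite[Proposition 8.4.1]{Die}, $G$ contains $K$ vertex-disjoint paths from $T$ to $Y$.

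On each path, take the vertex just before the first visit to $Y$. At least $2(k+1)^2+1$ of these vertices lie outside $\supp f$. At each of them $u$ is harmonic, equals $a$, and differs from $a$ at a neighbor. So each has neighbors in both $\{u>a\}$ and $\{u<a\}$. By Step 1 and the pigeonhole principle, three of them, $z_1,z_2,z_3$, are adjacent to the same component $D_+$ of $\{u>a\}$ and to the same component $D_-$ of $\{u<a\}$.

Let $D_0$ consist of $\Lambda$ and the vertices strictly preceding $z_1,z_2,z_3$ on their paths. The sets $D_+,D_-,D_0$ are disjoint and connected in $\Z^2$, and each $z_i$ lies outside them and is adjacent in $\Z^2$ to all three. So $\Z^2$ has a $K_{3,3}$ minor, contrary to planarity.
\end{proof}

\subsection{Green's identity at infinity}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Let $U_R:=V(G)\cap\{R\leq|x|_\infty\leq4R\}$, with $R$ an integer so large that $\Delta_Gw$ is supported in $Q_{R-1}$. Let $E_R$ be the set of edges of $G$ with both endpoints in $\{2R\leq|x|_\infty\leq3R\}$. Choose $\zeta$ equal to one on this last annulus, with $|\nabla\zeta|\leq1/R$ and $\zeta(x)=0$ unless $R<|x|_\infty<4R$. For $h\in\{\ell,w\}$, summation by parts gives $\sum\nabla h\nabla(\zeta^2h)=0$, which rearranges to
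\[
\sum_{E(G)}|\nabla(\zeta h)|^2=\sum_{\{x,y\}\in E(G)}h(x)h(y)(\zeta(y)-\zeta(x))^2\leq C\max_{U_R}h^2 ,
\]
with $C$ an absolute constant. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:caccioppoli}
\sum_{E_R}|\nabla h|\leq CR\max_{U_R}|h| .
\end{equation}
Now choose $\eta$ with $\eta=1$ on $Q_{2R}$, $\eta(x)=0$ for $|x|_\infty\geq3R$, and $|\nabla\eta|\leq1/R$. Then
\[
\sum\ell\,\Delta_Gw=\sum\eta\,(\ell\,\Delta_Gw-w\,\Delta_G\ell)
=\sum_{\{x,y\}\in E_R}(\eta(x)-\eta(y))\bigl(\ell(x)w(y)-w(x)\ell(y)\bigr).
\]
The last factor equals $\ell(x)\nabla w(x,y)-w(x)\nabla\ell(x,y)$. By \eqref{eq:caccioppoli}, the sum is at most $C\max_{U_R}|\ell|\,\max_{U_R}|w|$ in absolute value, and this tends to zero as $R\to\infty$.
\end{proof}

\end{document}
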